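# Quasimodes of Perturbed Harmonic Oscillators by Convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arnaiz and Macià stated a characterization of the semiclassical measures of quasimodes of width $o(\varepsilon_\hbar\hbar)$ for a two-dimensional periodic harmonic oscillator perturbed by $\varepsilon_\hbar\mathrm{Op}_\hbar(V)$. It consists of an invariance condition and a support condition. We show that these conditions are not sufficient for an explicit $V$, so the theorem is false as stated, and we give a short proof of a corrected version. The conditions are always necessary, and they are sufficient for ergodic measures. The full characterization holds for generic $V$, and for every $V$ after an $o(1)$ correction of the symbol. These results hold in every dimension. The theorems of Plancherel and Milman replace the propagation of coherent states and the stationary phase argument.

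## 1. Introduction

### 1.1. The problem and the setting

We study the concentration of approximate eigenfunctions in $L^2(\mathbb R^d)$ of
$$\widehat P_\hbar(V)=\widehat H_\hbar+\varepsilon_\hbar\,\mathrm{Op}_\hbar(V),\qquad \widehat H_\hbar=\mathrm{Op}_\hbar(H),\qquad 0<\hbar<1.$$
Here $\mathrm{Op}_\hbar$ is the Weyl quantization, $\varepsilon_\hbar>0$ tends to $0$ with $\hbar$, and
$$H=\omega\cdot\mathbb M,\qquad \mathbb M=(H_1,\dots,H_d),\qquad H_j=\tfrac12(x_j^2+\xi_j^2),\qquad \omega\in(0,\infty)^d.$$
The symbol $V$ belongs to the Fréchet space $S^0$ of real smooth functions on $\mathbb R^{2d}$ whose derivatives of all orders $\ge 0$ are bounded. We also consider families $V_\hbar$ converging to $V$ in $S^0$. The Wigner distribution of $\psi\in L^2$ is $W^\hbar_\psi(a)=(\psi,\mathrm{Op}_\hbar(a)\psi)$, for $a\in C_c^\infty(\mathbb R^{2d})$.

**Definition 1.1.** A family of unit vectors $(\psi_\hbar)$ is a *quasimode of width* $r_\hbar$ for $\widehat P_\hbar$ if $\|(\widehat P_\hbar-\lambda_\hbar)\psi_\hbar\|\le r_\hbar$ for small $\hbar$ and some real $\lambda_\hbar\to1$. Its *semiclassical measures* are the accumulation points of $W^\hbar_{\psi_\hbar}$ as $\hbar\to0$. The set of semiclassical measures of all such quasimodes is written $\mathcal Q(\widehat P_\hbar,r_\hbar)$.

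Let $\phi^p_t$ denote the Hamiltonian flow of $p$, and put
$$\langle a\rangle=\lim_{T\to\infty}\frac1T\int_0^Ta\circ\phi^H_t\,dt .$$
The flows $\phi^H_t$ and $\phi_s^{\langle V\rangle}$ commute. The probability measures on $H^{-1}(1)$ invariant under both form a compact convex set $\mathcal M(H,\langle V\rangle)$. Its extreme points are the *ergodic* measures of this action of $\mathbb R^2$.

Let $\Lambda_\omega=\{k\in\mathbb Z^d:k\cdot\omega=0\}$ and $d_\omega=d-\operatorname{rk}\Lambda_\omega$. Let $\mathcal H(z)$ be the orthogonal projection of $\mathbb M(z)$ onto $\Lambda_\omega^\perp$. We set
$$\mathcal N(V)=\{\mu\in\mathcal M(H,\langle V\rangle):\ \mathcal H\text{ and }\langle V\rangle\text{ are constant on }\operatorname{supp}\mu\}.$$
The flow $\phi^H_t$ is periodic exactly when $d_\omega=1$, and then the condition on $\mathcal H$ is automatic.

The semiclassical measures of eigenfunctions of $\widehat H_\hbar$ were determined in [2]. Averaging a perturbation along a periodic flow goes back to Weinstein [10], and the resulting extra invariance of semiclassical measures was established on Zoll manifolds in [7]. On compact hyperbolic manifolds, every invariant measure comes from quasimodes of logarithmic width [6]. The closest work to ours is that of Arnaiz and Macià [1], whose setting we have just described.

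### 1.2. Results

The main theorem of [1] is Theorem 1.4 there. It asserts that if $d=2$, $d_\omega=1$ and $\varepsilon_\hbar=o(\hbar)$, then for every $V\in S^0$,
$$\mathcal Q(\widehat P_\hbar(V),r_\hbar)=\mathcal N(V)\quad\text{for some } r_\hbar=o(\varepsilon_\hbar\hbar).\tag{1}$$
This cannot be proved at full strength, because the inclusion $\supset$ can fail.

**Proposition 1.2.** *Let $\omega=(1,1)$ and $\varepsilon_\hbar=o(\hbar)$. Let $V=v(H_1,H_2)$, where $v\in C_c^\infty(\mathbb R^2)$ is real, $v(t)=t_1$ near $(0,1)$, and $v(t)=-t_2$ near $(1,0)$. Let $\mu_1,\mu_2$ be the uniform probability measures on the circles $\gamma_1=\mathbb M^{-1}(0,1)$ and $\gamma_2=\mathbb M^{-1}(1,0)$. Then $\frac12(\mu_1+\mu_2)\in\mathcal N(V)$. However, no semiclassical measure of a quasimode of width $o(\varepsilon_\hbar\hbar)$ for $\widehat P_\hbar(V)$ charges both circles.*

The example also contradicts the first half of [1, Theorem 1.9], from which (1) is deduced there. The obstruction is that different ergodic components may require different quasi-eigenvalues. The next two theorems describe what is true, for arbitrary $d$, $\omega$ and $\varepsilon_\hbar\to0$.

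Let $\Delta_\hbar$ be the least distance between distinct eigenvalues of $\widehat H_\hbar$ in $[0,2]$. If $|\omega\cdot k|\ge c|k|^{-\gamma}$ on $\mathbb Z^d\setminus\Lambda_\omega$, then $\Delta_\hbar\ge c'\hbar^{1+\gamma}$. When $d_\omega=1$, this holds with $\gamma=0$.

**Theorem 1.3.** *Let $V_\hbar\to V$ in $S^0$ and $r_\hbar=o(\varepsilon_\hbar\hbar)$. Then $\mathcal Q(\widehat P_\hbar(V_\hbar),r_\hbar)\subset\mathcal M(H,\langle V\rangle)$. If moreover $\varepsilon_\hbar=o(\Delta_\hbar)$, then $\mathcal Q(\widehat P_\hbar(V_\hbar),r_\hbar)\subset\mathcal N(V)$.*

**Theorem 1.4.** *Fix $d$, $\omega$ and $(\varepsilon_\hbar)$.*

*(i) For every $V\in S^0$ there is $r_\hbar=o(\varepsilon_\hbar\hbar)$ such that $\mathcal Q(\widehat P_\hbar(V),r_\hbar)$ contains all ergodic measures in $\mathcal M(H,\langle V\rangle)$.*

*(ii) For every $V\in S^0$ there are $V_\hbar\to V$ in $S^0$ and $r_\hbar=o(\varepsilon_\hbar\hbar)$ such that $\mathcal N(V)\subset\mathcal Q(\widehat P_\hbar(V_\hbar),r_\hbar)$.*

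*(iii) For $V$ in a dense $G_\delta$ subset of $S^0$, one can take $V_\hbar=V$ in (ii).*

Together they give the corrected form of (1).

**Corollary 1.5.** *Let $d_\omega=1$ and $\varepsilon_\hbar=o(\hbar)$, in any dimension. Then (1) holds for $V$ in a dense $G_\delta$ subset of $S^0$. For every $V$, the inclusion $\subset$ holds and the two sides contain the same ergodic measures. For every $V$, equality holds once $\widehat P_\hbar(V)$ is replaced by $\widehat P_\hbar(V_\hbar)$, for a suitable family $V_\hbar\to V$.*

All the measures in the first half of [1, Theorem 1.9] belong to $\mathcal N(V)$. Parts (ii) and (iii) of Theorem 1.4 therefore correct that statement too. They need neither its Diophantine condition, nor its polynomial bound on $\varepsilon_\hbar$, nor its assumption on the convergence of Birkhoff averages. On the other hand, the generic set is not explicit, and for $V$ outside it we do not determine which non-ergodic measures occur.

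In [1] a quasimode is built from a coherent state propagated along each orbit, and its Wigner distribution is computed by stationary phase. We avoid this computation. Plancherel's theorem, applied in the quasi-eigenvalue, shows that some quasimode has positive expectation for a given observable. By Milman's theorem, one well-chosen observable forces an invariant measure to be close to a prescribed ergodic one.

Several ingredients are borrowed. Time averages of the propagator are used as quasimodes in [1, 5]. The use of Plancherel's theorem is the device by which Burq and Zworski [4] deduce observability from resolvent estimates; see also [8]. Time-dependent semiclassical measures are related to convex hulls of stationary ones in [3]. Extremality of ergodic states is a classical tool in quantum ergodicity [11]. The proof of Theorem 1.3 follows the ideas of [1, 7] and is included for completeness. No result of [1] or [2] is used.

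### 1.3. Structure of the article

Section 2 collects the facts on averaging that we need, and Section 3 proves Theorem 1.3. Quasimodes are constructed in Section 4. Section 5 proves Theorem 1.4 and Proposition 1.2. Appendix A contains the one conjugation used in the argument.

## 2. Classical and Quantum Averaging

We write $\hat a=\mathrm{Op}_\hbar(a)$, $\mu(a)=\int a\,d\mu$ and $\phi_s=\phi_s^{\langle V\rangle}$, and often omit the subscript $\hbar$. Symbols are real, and operator remainders are measured in norm.

### 2.1. Semiclassical calculus

We use the following standard facts [12, Chapters 4, 5 and 11]. The estimates are uniform for symbols in bounded subsets of $S^0$, and $\{p,a\}$ is the derivative of $a$ along $\phi^p_t$.

**(C1)** For $a,b\in S^0$, the norm $\|\hat a\|$ is bounded by a fixed continuous seminorm of $a$, and
$$\hat a\hat b=\mathrm{Op}_\hbar(ab)+\tfrac{\hbar}{2i}\mathrm{Op}_\hbar(\{a,b\})+O(\hbar^2).$$
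The expansion also holds if $a$ is a quadratic form and $b\in C_c^\infty$. For a quadratic form $q$ one has exactly $\frac i\hbar[\hat q,\hat b]=\mathrm{Op}_\hbar(\{q,b\})$.

**(C2)** For $G,b\in S^0$ and $|t|\le1$,
$$e^{it\hat G/\hbar}\,\hat b\,e^{-it\hat G/\hbar}=\mathrm{Op}_\hbar(b\circ\phi^G_t)+O(|t|\hbar).$$

**(C3)** Let $(u_\hbar)$ be bounded in $L^2$, with $(\widehat H-1)u_\hbar\to0$. Along a subsequence, $W^\hbar_{u_\hbar}$ converges to a positive measure $\mu$ on $H^{-1}(1)$, and no mass is lost at infinity. Thus, if $b_\hbar$ is bounded in $S^0$ and tends to $b$ in $C^\infty_{\rm loc}$, then $(u_\hbar,\hat b_\hbar u_\hbar)\to\mu(b)$. In particular, $\hat b_\hbar u_\hbar$ has semiclassical measure $b^2\mu$, and $\|\hat b_\hbar u_\hbar\|^2\to\mu(b^2)$. If $(\hat q-c)u_\hbar\to0$ for a quadratic form $q$, then $q=c$ on $\operatorname{supp}\mu$.

Choose $a_1,a_2,\ldots\in C_c^\infty$ with dense span in $C_0(\mathbb R^{2d})$, scaled so that $|a_k|\le1$ and $\|\hat a_k\|\le1$. The expression
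$$D(w,w')=\sum_k2^{-k}|w(a_k)-w'(a_k)|$$
metrizes the weak-$*$ topology of probability measures on $H^{-1}(1)$. For unit vectors, $W^\hbar_{u_\hbar}\to\mu$ if and only if $D(W^\hbar_{u_\hbar},\mu)\to0$.

### 2.2. Averages

By Kronecker's theorem, the closure of $\{\phi^H_t\}$ is the torus of rotations generated by the components of $\mathcal H$, and the flow equidistributes in it. Hence $\langle a\rangle$ is the mean of $a$ over this torus, and the limit defining it holds in $C^\infty_{\rm loc}$. It follows that averaging preserves $S^0$ and $C_c^\infty$, that $\langle a\circ\phi_s\rangle=\langle a\rangle\circ\phi_s$, and that both flows conserve $\mathcal H$ and $\langle V\rangle$. In particular, ergodic measures belong to $\mathcal N(V)$.

Call $a$ *averaged* if $a=\langle a\rangle$. By (C1), $\hat a$ then commutes with $\widehat H$.

**Lemma 2.1.** *Let $V_\hbar\to V$ in $S^0$. There are unitary operators $U=U_\hbar$, preserving the domain of $\widehat H$, such that*
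$$U^*\widehat P_\hbar(V_\hbar)U=\widehat N+o(\varepsilon\hbar),\qquad \widehat N:=\widehat H+\varepsilon\,\mathrm{Op}_\hbar(L_\hbar),\tag{2}$$
*where $L_\hbar$ is bounded in $S^0$ and tends to $\langle V\rangle$ in $C^\infty_{\rm loc}$. Moreover, there are diffeomorphisms $\kappa_\hbar$ of $\mathbb R^{2d}$, tending uniformly to the identity, such that for every $b\in S^0$,*
$$U^*\hat bU=\mathrm{Op}_\hbar(b\circ\kappa_\hbar)+O(\hbar),\qquad b\circ\kappa_\hbar\to b\ \text{ in }S^0.\tag{3}$$

The proof is in Appendix A. By (2) and (3), $U$ identifies the quasimodes of width $o(\varepsilon\hbar)$ of $\widehat N$ and of $\widehat P_\hbar(V_\hbar)$, without changing their semiclassical measures.

For averaged $a\in C_c^\infty$, (C1) gives
$$\frac{i}{\varepsilon\hbar}[\widehat N,\hat a]=\mathrm{Op}_\hbar(\{\langle V\rangle,a\})+o(1),\tag{4}$$
uniformly on bounded subsets of $C_c^\infty$. Differentiating $e^{it\widehat N/\varepsilon\hbar}\mathrm{Op}_\hbar(a\circ\phi_{s-t})e^{-it\widehat N/\varepsilon\hbar}$ in $t$, we deduce that
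$$e^{is\widehat N/\varepsilon\hbar}\,\hat a\,e^{-is\widehat N/\varepsilon\hbar}=\mathrm{Op}_\hbar(a\circ\phi_s)+o(1),\tag{5}$$
locally uniformly in $s$.

## 3. Classical Invariance and Localization

*Proof of Theorem 1.3.* By Lemma 2.1, we may consider a sequence of unit vectors with
$$(\widehat N-\lambda)u=o(\varepsilon\hbar),\qquad\lambda\to1,\qquad W^\hbar_u\to\mu.\tag{6}$$
By (C3), $\mu$ is a probability measure on $H^{-1}(1)$. For $a\in C_c^\infty$,
$$o(1)=\tfrac i\hbar(u,[\widehat N,\hat a]u)=W_u^\hbar(\{H,a\})+O(\varepsilon),$$
so $\mu$ is invariant under $\phi^H_t$. Next, (6) gives $e^{-is\widehat N/\varepsilon\hbar}u=e^{-is\lambda/\varepsilon\hbar}u+o(1)$. Applying (5) to $\langle a\rangle$, we obtain
$$\mu(a)=\mu(\langle a\rangle)=\mu(\langle a\rangle\circ\phi_s)=\mu(a\circ\phi_s).$$
This proves the first assertion.

Suppose now that $\varepsilon=o(\Delta_\hbar)$. Let $\sigma$ be the eigenvalue of $\widehat H$ nearest to $\lambda$, and let $\Pi$ be its spectral projector. Since $(\widehat H-\lambda)u=O(\varepsilon)$, we have $\lambda-\sigma=O(\varepsilon)$. The other eigenvalues are at distance at least $\frac12\min(\Delta_\hbar,1)$ from $\lambda$, so $u=\Pi u+o(1)$.

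Pass to a subsequence along which $(\lambda-\sigma)/\varepsilon$ tends to some $E$. By (C3), $\mathrm{Op}_\hbar(L_\hbar-\langle V\rangle)u\to0$, and $\mathrm{Op}_\hbar(\langle V\rangle)$ commutes with $\Pi$. Applying $\varepsilon^{-1}\Pi$ to (6) therefore gives $\mathrm{Op}_\hbar(\langle V\rangle-E)\Pi u\to0$. Hence $\langle V\rangle=E$ on $\operatorname{supp}\mu$.

Finally, the Hermite functions $\Psi_k$, $k\in\mathbb Z_+^d$, form an orthonormal basis with $\widehat H_j\Psi_k=\hbar(k_j+\frac12)\Psi_k$. The range of $\Pi$ is spanned by those whose index lies in one class modulo $\Lambda_\omega$. Each component of $\mathrm{Op}_\hbar(\mathcal H)$ thus acts on $\Pi u$ as a scalar, which is bounded as $\hbar\to0$. By (C3), $\mathcal H$ is constant on $\operatorname{supp}\mu$. ∎

## 4. Construction of quasimodes

Fix $V\in S^0$, and take $U$ and $\widehat N$ from Lemma 2.1 for the constant family $V$. Fix also a nonempty level set
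$$X=\mathcal H^{-1}(\mathcal E)\cap\langle V\rangle^{-1}(E)\subset H^{-1}(1).$$

### 4.1. Ergodic measures

We first find one eigenspace of $\widehat H$ that reaches every point of $X$.

**Lemma 4.1.** *There are eigenvalues $\sigma_\hbar\to1$ of $\widehat H_\hbar$ with the following property. For every $z\in X$ there are Hermite functions $\Psi_\hbar$ of eigenvalue $\sigma_\hbar$ whose Wigner distributions converge to the Haar probability measure $m_z$ of the torus $\mathbb M^{-1}(\mathbb M(z))$.*

*Proof.* Choose an integer $C$ such that every point of the real span of $\Lambda_\omega$ is within distance $C$ of $\Lambda_\omega$. Fix $z_0\in X$ and put
$$k^0_j=\lceil H_j(z_0)/\hbar\rceil+C,\qquad \sigma_\hbar=\hbar\sum_j\omega_j(k_j^0+\tfrac12).$$
For $z\in X$, the vector $(\mathbb M(z)-\mathbb M(z_0))/\hbar$ lies in the span of $\Lambda_\omega$. Choose $\ell\in\Lambda_\omega$ within distance $C$ of it, and let $k=k^0+\ell$. Then $0\le k_j-H_j(z)/\hbar\le2C+1$. So $k\in\mathbb Z^d_+$, $\hbar k\to\mathbb M(z)$, and $\Psi_k$ has eigenvalue $\sigma_\hbar$.

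Any semiclassical measure of these functions is a probability measure on $\mathbb M^{-1}(\mathbb M(z))$ invariant under all the flows $\phi^{H_j}_t$. It therefore equals $m_z$. ∎

Define
$$\lambda^0_\hbar=\sigma_\hbar+\varepsilon E,\qquad K=\frac{\widehat N-\lambda^0_\hbar}{\varepsilon\hbar}.$$
The next lemma is the main step.

**Lemma 4.2.** *Let $\nu\in\mathcal M(H,\langle V\rangle)$ be supported in $X$. Let $a\in C_c^\infty$ be averaged, with $\nu(a)>0$, and let $n\ge1$. For all small $\hbar$ there are a unit vector $u$ and $y\in\mathbb R$ such that*
$$(u,\hat au)>n\|(K-y)u\|^2+n\|\hbar Ku\|^2.\tag{7}$$

*Proof.* By dilating a bump function, choose a real $g\in C_c^\infty(\mathbb R)$ with $\|g\|_{L^2}=1$ and $n\|g'\|_{L^2}^2<\nu(a)$. Consider the averaged symbol
$$p=\int g(s)^2\,a\circ\phi_s\,ds-n\|g'\|_{L^2}^2-n(\langle V\rangle-E)^2\in S^0 .$$
We have $\nu(p)=\nu(a)-n\|g'\|^2_{L^2}>0$, so $p(z)>0$ for some $z\in X$.

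Let $c=\rho\circ p$, where $\rho$ is smooth, zero on $(-\infty,0]$ and positive elsewhere. Take $\Psi_\hbar$ from Lemma 4.1 for the point $z$, and put $\varphi=\hat c\,\Psi_\hbar$. This family has semiclassical measure $c^2m_z$. Since $c$ is averaged, $\widehat H\varphi=\sigma_\hbar\varphi$, and so $\hbar K\varphi=\mathrm{Op}_\hbar(L_\hbar-E)\varphi$.

For $y\in\mathbb R$ set
$$u_y=\frac1{\sqrt{2\pi}}\int g(s)\,e^{isy}e^{-isK}\varphi\,ds .$$
Integration by parts shows that $(K-y)u_y$ is given by the same formula with $-ig'$ in place of $g$. Plancherel's theorem for $L^2$-valued functions gives
$$\begin{aligned}
&\int\Big[(u_y,\hat au_y)-n\|(K-y)u_y\|^2-n\|\hbar Ku_y\|^2\Big]dy\\
&\qquad=\int g(s)^2\,(\varphi,e^{isK}\hat ae^{-isK}\varphi)\,ds-n\|g'\|_{L^2}^2\|\varphi\|^2-n\|\hbar K\varphi\|^2 .
\end{aligned}$$
By (5) and (C3), the right side tends to $m_z(pc^2)$. This number is positive, because $pc^2\ge0$ everywhere and $pc^2>0$ at $z\in\operatorname{supp}m_z$. For small $\hbar$, the integrand on the left is therefore positive at some $y$. Take $u=u_y/\|u_y\|$. ∎

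**Proposition 4.3.** *Let $\nu$ be ergodic and supported in $X$. There are unit vectors $u_\hbar$ and real numbers $y_\hbar$ such that, as $\hbar\to0$,*
$$W^\hbar_{u_\hbar}\to\nu,\qquad (K-y_\hbar)u_\hbar\to0,\qquad \hbar y_\hbar\to0 .$$

*Proof.* Fix $\eta>0$ and consider the compact set
$$\mathcal C=\{\mu\in\mathcal M(H,\langle V\rangle):D(\mu,\nu)\ge\eta\}.$$
Milman's theorem [9, Theorem 3.25] says that if a compact subset of a locally convex space has compact closed convex hull, then it contains all extreme points of that hull. Since $\nu$ is extreme in $\mathcal M(H,\langle V\rangle)$ and $\nu\notin\mathcal C$, it is not in the closed convex hull of $\mathcal C$.

By the Hahn–Banach theorem, after adding a constant, there is a continuous function $a$ on $H^{-1}(1)$ with
$$\nu(a)>0>\sup_{\mu\in\mathcal C}\mu(a).$$
Approximating $a$ and then averaging it, we may assume that $a\in C_c^\infty$ is averaged.

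Apply Lemma 4.2 with $n=n_\hbar$ tending to infinity slowly enough. The left side of (7) is bounded, so $(K-y)u\to0$ and $\hbar Ku\to0$. Hence $\hbar y\to0$, and $u$ is a quasimode of width $o(\varepsilon\hbar)$ for $\widehat N$. By Theorem 1.3, each of its semiclassical measures $\mu$ belongs to $\mathcal M(H,\langle V\rangle)$. By (7), $\mu(a)\ge0$, so $\mu\notin\mathcal C$. Thus $\limsup_{\hbar\to0} D(W_u^\hbar,\nu)\le\eta$. Letting $\eta$ tend to $0$ slowly enough with $\hbar$ finishes the proof. ∎

### 4.2. Superposition

To measure how well a probability measure $\mu$ is realized at a given $\hbar$, put
$$\delta_\hbar(V,\mu)=\inf\Big\{D(W^\hbar_\psi,\mu)+|\lambda-1|+\frac{\|(\widehat P_\hbar(V)-\lambda)\psi\|}{\varepsilon\hbar}\Big\}.$$
The infimum runs over $\lambda\in\mathbb R$ and unit vectors $\psi$ in the domain of $\widehat H$. This quantity is $1$-Lipschitz in $\mu$ for the distance $D$. It is upper semicontinuous in $V\in S^0$, being an infimum of continuous functions.

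Taking $\psi=Uu_\hbar$ in Proposition 4.3, with $X$ the level set carrying $\nu$, we obtain
$$\delta_\hbar(V,\nu)\to0\quad\text{for every ergodic }\nu.\tag{8}$$
The corresponding quasi-eigenvalue is $\lambda_\hbar^0+\varepsilon\hbar y_\hbar=\lambda^0_\hbar+o(\varepsilon)$. We now show that an $o(1)$ change of $V$ makes finitely many of these numbers coincide.

**Proposition 4.4.** *For every $\mu\in\mathcal M(H,\langle V\rangle)$ supported in $X$, there is a family $V_\hbar\to V$ in $S^0$ such that $\delta_\hbar(V_\hbar,\mu)\to0$.*

*Proof.* It suffices to find, for each $\eta>0$, a family $V_\hbar\to V$ with $\limsup\delta_\hbar(V_\hbar,\mu)\le\eta$. Indeed, $S^0$ is metrizable, so we can then let $\eta\to0$ slowly. The invariant measures supported in $X$ form a closed face of $\mathcal M(H,\langle V\rangle)$. By the Krein–Milman theorem and the Lipschitz property, we may thus assume that $\mu=\sum_j\alpha_j\nu_j$ is a finite convex combination of distinct ergodic measures on $X$. Let $u_j,y_j$ be given by Proposition 4.3 for $\nu_j$.

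We first separate these measures by almost invariant cutoffs. A real vector space is not a finite union of proper subspaces, so there is $f\in C_c^\infty$ for which the numbers $\nu_j(f)$ are distinct. We may take $f$ averaged. Put $f_T=\frac1T\int_0^Tf\circ\phi_s\,ds$. Then
$$\sup|\{\langle V\rangle,f_T\}|\le\frac{2\sup|f|}{T},\qquad f_T\to\nu_j(f)\ \text{ in }L^2(\nu_j)\ \text{ as }T\to\infty.\tag{9}$$
The convergence follows from von Neumann's ergodic theorem: the limit is invariant under both flows, hence constant.

Choose $\rho_j,\tilde\rho_j\in C_c^\infty(\mathbb R)$, independent of $T$, such that $\rho_j(\nu_j(f))=1$, $\tilde\rho_j=1$ near $\operatorname{supp}\rho_j$, and the $\tilde\rho_j$ have disjoint supports. The symbols $\chi_j=\rho_j\circ f_T$ and $\theta_j=\tilde\rho_j\circ f_T$ are averaged and constant outside a compact set. For fixed $T$, define
$$V_\hbar=V-\sum_j\hbar y_j\theta_j,\qquad w=\sum_j\sqrt{\alpha_j}\,\hat\chi_ju_j .$$
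Since $\hbar y_j\to0$, we have $V_\hbar\to V$ in $S^0$.

For small $\hbar$, the product $(\theta_k\circ\kappa_\hbar)\chi_j$ equals $\chi_j$ if $k=j$ and vanishes otherwise. By (3) and (C1),
$$U^*\hat\theta_kU\hat\chi_j=\mathbf 1_{k=j}\,\hat\chi_j+O(\hbar).$$
The remainder is still $o(1)$ after multiplication by $y_k$. Using (2), we find
$$\begin{aligned}
\frac1{\varepsilon\hbar}U^*\big(\widehat P_\hbar(V_\hbar)-\lambda^0_\hbar\big)Uw&=\sum_j\sqrt{\alpha_j}\,(K-y_j)\hat\chi_ju_j+o(1)\\
&=\sum_j\sqrt{\alpha_j}\,[K,\hat\chi_j]u_j+o(1).
\end{aligned}$$
By (4), (C3) and (9), the norm of this vector is at most $C/T+o(1)$, with $C$ independent of $T$.

Since $\chi_j\chi_k=0$ for $j\ne k$, the cross terms in $W^\hbar_w$ and in $\|w\|^2$ are $O(\hbar)$. Hence $w$ and $Uw$ have semiclassical measure $\sum_j\alpha_j\chi_j^2\nu_j$, and $\|w\|^2$ tends to its mass. By (9), this measure tends to $\mu$ in total variation as $T\to\infty$. For large $T$, the choice $\psi=Uw/\|w\|$, $\lambda=\lambda_\hbar^0$ therefore gives $\limsup\delta_\hbar(V_\hbar,\mu)\le\eta$. ∎

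## 5. Proofs of Theorem 1.4 and Proposition 1.2

A diagonal argument provides one width for all the measures.

**Lemma 5.1.** *Let $\mathcal A$ be a nonempty set of probability measures on $H^{-1}(1)$. Suppose that for each $\mu\in\mathcal A$ there is a family $V^\mu_\hbar\to V$ in $S^0$ with $\liminf_{\hbar\to0}\delta_\hbar(V_\hbar^\mu,\mu)=0$. Then $\mathcal A\subset\mathcal Q(\widehat P_\hbar(V_\hbar),r_\hbar)$ for some $V_\hbar\to V$ and some positive $r_\hbar=o(\varepsilon_\hbar\hbar)$. If all $V^\mu_\hbar$ equal $V$, one can take $V_\hbar=V$.*

*Proof.* Choose a sequence $(\mu_n)$ in $\mathcal A$ having every element of $\mathcal A$ as a subsequential limit. Choose $\hbar_n$ strictly decreasing to $0$ so that the symbols $V_{\hbar_n}:=V^{\mu_n}_{\hbar_n}$ tend to $V$ and $\delta_{\hbar_n}(V_{\hbar_n},\mu_n)<1/n$. Let $\psi_{\hbar_n},\lambda_{\hbar_n}$ realize this inequality.

For the remaining values of $\hbar$, put $V_\hbar=V$ and let $\psi_\hbar$ be a normalized eigenfunction of $\widehat P_\hbar(V)$ with eigenvalue nearest to $1$. That eigenvalue is $1+O(\hbar+\varepsilon_\hbar)$. We obtain a quasimode whose width is $r_\hbar=\varepsilon_\hbar\hbar/n$ for $\hbar_{n+1}<\hbar\le\hbar_n$. Every element of $\mathcal A$ is one of its semiclassical measures. ∎

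*Proof of Theorem 1.4.* Part (i) follows from (8) and Lemma 5.1. Part (ii) follows from Proposition 4.4 and Lemma 5.1.

For (iii), let $(\beta_i)$ be a dense sequence of probability measures on $H^{-1}(1)$. By upper semicontinuity, the sets
$$O_{i,n}=\{V\in S^0:\ \delta_\hbar(V,\beta_i)<2/n\ \text{ for some }\hbar<1/n\}$$
are open, so their boundaries are closed and nowhere dense. By Baire's theorem, $\mathcal G=S^0\setminus\bigcup_{i,n}\partial O_{i,n}$ is a dense $G_\delta$.

Let $V\in\mathcal G$, $\mu\in\mathcal N(V)$ and $n\ge1$. Choose $i$ with $D(\beta_i,\mu)<1/n$. The symbols $V_\hbar$ of Proposition 4.4 belong to $O_{i,n}$ for small $\hbar$, so $V$ is in the closure of $O_{i,n}$. It is not on the boundary, so $V\in O_{i,n}$. Hence $\delta_\hbar(V,\mu)<3/n$ for some $\hbar<1/n$. This shows that $\liminf\delta_\hbar(V,\mu)=0$, and Lemma 5.1 applies. ∎

*Proof of Proposition 1.2.* Here $\langle V\rangle=V$, and both $V$ and $dV$ vanish on $\gamma_1\cup\gamma_2$. Each circle is an orbit of $\phi^H_t$ and is fixed pointwise by $\phi_s$. Hence $\frac12(\mu_1+\mu_2)\in\mathcal N(V)$.

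Suppose that, along a sequence $\hbar\to0$, there are unit vectors with $(\widehat P_\hbar(V)-\lambda)\psi=o(\varepsilon\hbar)$ and $\lambda\to1$, whose semiclassical measure charges both circles. Put $q_1=H_1$ and $q_2=-H_2$. Let $\chi_j$ be a smooth compactly supported function of $(H_1,H_2)$, equal to $1$ on $\gamma_j$ and supported where $V=q_j$.

The symbols $H,V,q_j,\chi_j$ all Poisson commute. By (C1), $\hat\chi_j$ commutes with $\widehat H$, and
$$\hat\chi_j\hat V=\mathrm{Op}_\hbar(\chi_jq_j)+O(\hbar^2)=\hat q_j\hat\chi_j+O(\hbar^2).$$
Applying $\hat\chi_j$ to the quasimode equation gives
$$(\widehat H+\varepsilon\hat q_j-\lambda)\hat\chi_j\psi=o(\varepsilon\hbar),\qquad j=1,2.$$
By (C3), $\|\hat\chi_j\psi\|$ stays away from $0$. So $\lambda$ is within $o(\varepsilon\hbar)$ of the spectra of both $\widehat H+\varepsilon\widehat H_1$ and $\widehat H-\varepsilon\widehat H_2$. These spectra consist respectively of the numbers
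$$\hbar(k_1+k_2+1)+\varepsilon\hbar(k_1+\tfrac12),\qquad \hbar(k_1+k_2+1)-\varepsilon\hbar(k_2+\tfrac12),\qquad k\in\mathbb Z_+^2 .$$
For $\varepsilon\le1/3$, their parts below $2$ are contained respectively in
$$\hbar\mathbb Z+[\varepsilon\hbar/2,\,3\varepsilon]\qquad\text{and}\qquad\hbar\mathbb Z-[\varepsilon\hbar/2,\,3\varepsilon].$$
The distance between these sets is at least $\min(\varepsilon\hbar,\hbar-6\varepsilon)$. Since $\varepsilon=o(\hbar)$, this equals $\varepsilon\hbar$ for small $\hbar$, a contradiction. ∎

*Remark.* The shifts $\pm\varepsilon\hbar/2$ are zero-point energies in the directions transverse to the circles. They are missing from the quasi-eigenvalue in [1, Lemma 6.1]. For a stationary orbit, the proof of that lemma identifies the differential of $\phi_s$ with that of an oscillator flow, which is valid along the orbit but not transversally. The superposition in [1, Section 7] then uses one quasi-eigenvalue for all the components.

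## Appendix A. A First-Order Normal Form

We perform one step of the usual averaging method. Averaging over a long finite time avoids small denominators.

*Proof of Lemma 2.1.* Put $\tau=\sqrt\varepsilon$ and
$$V^\tau=\tau\int_0^{1/\tau}V\circ\phi^H_t\,dt,\qquad G=-\tau\int_0^{1/\tau}(1-\tau t)\,V\circ\phi^H_t\,dt .$$
The maps $\phi^H_t$ are linear isometries, so $V^\tau$ and $G$ are bounded in $S^0$. Also $V^\tau\to\langle V\rangle$ in $C^\infty_{\rm loc}$. Integration by parts gives
$$\{G,H\}=\tau(V^\tau-V).$$
Since $G$ is bounded in $S^0$, the map $\phi_t^G-\mathrm{id}$ and all its derivatives are uniformly $O(t)$ for $0\le t\le1$. Hence $b\circ\phi^G_t=b+O(t)$ in $S^0$, uniformly for $b$ in bounded sets.

Let $U(t)=e^{-it\hat G/\hbar}$, $U=U(\tau)$ and $\kappa_\hbar=\phi^G_\tau$. Then (3) follows from (C2). The operators $\hat G$ and $[\hat G,\widehat H]$ are bounded, so $U(t)$ preserves the domain of $\widehat H$. By the exact commutator formula in (C1),
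$$U^*\widehat HU=\widehat H+\tau\int_0^\tau U(t)^*\,\mathrm{Op}_\hbar(V^\tau-V)\,U(t)\,dt .$$
Apply (C2) to the integrand and to $\varepsilon U^*\mathrm{Op}_\hbar(V_\hbar)U$. This gives (2), with remainder $O(\tau\varepsilon\hbar)$ and
$$L_\hbar=V_\hbar\circ\phi^G_\tau+\frac1\tau\int_0^\tau(V^\tau-V)\circ\phi^G_t\,dt=V^\tau+(V_\hbar-V)+O_{S^0}(\tau).$$
This symbol is bounded in $S^0$ and tends to $\langle V\rangle$ in $C^\infty_{\rm loc}$. ∎
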